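\documentclass[10pt]{article}

\usepackage[a4paper]{geometry}
\usepackage{indentfirst}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\exc}{exc}

\newtheorem*{conjecture*}{\indent Conjecture}
\newtheorem*{theorem*}{\indent Theorem}
\newtheorem{theorem}{\indent Theorem}
\newtheorem{corollary}{\indent Corollary}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{lemma}{\indent Lemma}
\newenvironment{myproof}[1][Proof]{\begin{proof}[\indent #1]}{\end{proof}}

\begin{document}

\title{\textbf{Powers of 2 in Balanced Colourings\\ of Grids with One Sparse Side}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract} A black-and-white colouring of a $2m \times 2n$ grid is balanced if the two colours are equally frequent in every row and every column. According to a conjecture of Bhattacharya, the number of balanced colourings contains the prime $2$ with exponent exactly $s_2(m)s_2(n)$, where $s_2$ is the binary digit sum. Beluhov proved this for all $n$ when $m$ is $2^k$ or $2^k + 1$. We prove it for all $n$ whenever the $1$s in the binary expansion of $m$ are separated by at least $5\log_2 s_2(m) + 10$ zeroes. In particular, for every $h$, the conjecture holds for all $n$ and almost all $m$ of digit sum $h$. The proof extracts a factor of $2^{s_2(n)}$ from each digit $1$ of $m$ by comparing the degree of a polynomial with its order of vanishing, and then shows that these factors multiply. \end{abstract}

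\section{Introduction} \label{intro}

For positive integers $m$ and $n$, let $B(m, n)$ count the \emph{balanced} colourings of a grid with $2m$ columns and $2n$ rows. These are the colourings in black and white with exactly $m$ black cells in every row and exactly $n$ black cells in every column. Equivalently, $B(m, n)$ is the number of Eulerian orientations of $K_{2m, 2n}$. Following Beluhov \cite{Be}, we write $\mathcal{B}(m)$ for the sequence $B(m, 1)$, $B(m, 2)$, $\ldots$\,. Each such sequence satisfies a linear recurrence with polynomial coefficients \cite{DKTZ}, but these recurrences quickly become unmanageable as $m$ grows.

The power of $2$ in $B(m, n)$ nevertheless appears to obey a simple law. Let $s_2(x)$ be the sum of the binary digits of $x$. The following conjecture is recorded in \cite{Be}.

\begin{conjecture*} \textnormal{(Bhattacharya)} For all $m$ and $n$, the exponent of $2$ in $B(m, n)$ is $s_2(m)s_2(n)$. \end{conjecture*}

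The obvious symmetries of the problem give a lower bound of only $s_2(m) + s_2(n) - 1$. The main theorem of \cite{Be} confirms the conjecture on the sequences $\mathcal{B}(2^k + 1)$, by means of inequalities between digit sums. That paper also gives a short proof of the following result, which we use in the last step of our argument.

\begin{theorem*} \textnormal{(Beluhov \cite[Theorem 1]{Be})} If $m$ is a power of $2$, then for all $n$ the exponent of $2$ in $B(m, n)$ is $s_2(n)$. \end{theorem*}

The method of \cite{Be} cannot produce an exponent larger than $2s_2(n)$, and Beluhov singles out the problem of settling a sequence $\mathcal{B}(m)$ with $s_2(m) \ge 3$. We settle such sequences for every value of $s_2(m)$. As in \cite{Be}, call a positive integer \emph{$g$-sparse} if at least $g$ zeroes separate any two $1$s in its binary expansion.

\begin{theorem} \label{main} Suppose that $m$ is $(5\log_2 s_2(m) + 10)$-sparse. Then, for every positive integer $n$, the exponent of $2$ in $B(m, n)$ is $s_2(m)s_2(n)$. \end{theorem}

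The hypothesis allows a number with $L$ binary digits to have as many as $(\frac{1}{5} - o(1))L/\log_2 L$ ones. It is also the typical behaviour of numbers with a given digit sum.

\begin{corollary} \label{almost} Let $h$ be fixed; or, more generally, let $h^2 \log(2h) = o(L)$ as $L \to \infty$. Then the conjecture holds on the entire sequence $\mathcal{B}(m)$ for a proportion $1 - o(1)$ of the integers $m < 2^L$ with $s_2(m) = h$. \end{corollary}

Indeed, two random distinct positions out of $L$ have fewer than $g$ positions between them with probability at most $2(g + 1)/(L - 1)$, and there are $\binom{h}{2}$ pairs of $1$s to consider.

The divisibility in Theorem \ref{main} does not require the columns to be exactly balanced, and our induction depends on this extra freedom.

\begin{theorem} \label{margins} Let $m$ be as in Theorem \ref{main}, and let $u_1$, $\ldots$, $u_{2m}$ all be congruent to $n$ modulo $2^T$. Then the number of colourings of the grid with $m$ black cells in every row and $u_i$ black cells in column $i$ is divisible by $2^{s_2(m)s_2(n \bmod 2^T)}$. \end{theorem}

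Sparse numbers already appear in \cite{Be}. The proof of Proposition 1 there, with $m$ and $n$ exchanged, confirms the conjecture when $m$ is $s_2(m)s_2(n)$-sparse. It rests on a congruence of the kind studied by Mellit and Vlasenko \cite{MV}, whose modulus is determined by the gaps in $m$. So, for a fixed $m$ with $s_2(m) \ge 2$, it reaches only those $n$ whose digit sum is bounded. For a full sequence, gaps of a fixed size have to account for arbitrarily high powers of $2$. Lower bounds in terms of the digits of $n$ are known for many other sequences by the work of Delaygue \cite{D}, but they supply one prime factor per digit, and we need $s_2(m)$ of them.

The paper is organised as follows. Section \ref{init} restates the problem in terms of polynomials. Section \ref{block} shows that a block of columns associated with one digit $1$ of $m$ contributes a factor of $2^{s_2(n)}$, even when it exchanges carries with its neighbours. Section \ref{sched} combines $s_2(m)$ such blocks, and Section \ref{split} shows how to pass from the original grid to separate blocks. Both theorems are deduced in Section \ref{proof}. The conjecture for unrestricted $m$ and $n$ is not proved here, and Section \ref{further} explains where the method stops.

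\section{Initial Observations} \label{init}

Let $e_i$ denote the $i$-th elementary symmetric polynomial. Assigning one variable to each column, we get \[B(m, n) = [x_1^n x_2^n \cdots x_{2m}^n] \, e_m(x_1, x_2, \ldots, x_{2m})^{2n}.\]

Given a polynomial $P$, let $v(P)$ be the exponent of the largest power of $2$ which divides all of its coefficients, with $v(0) = \infty$. Unless we speak of total degree, ``degree at most $D$'' means degree at most $D$ in each variable separately.

We extract the coefficient above one binary digit at a time. For $\eps \in \{0, 1\}$, the \emph{halving operator} $H_\eps$ is the linear map which sends $\prod_i x_i^{2u_i + \eps}$ to $\prod_i x_i^{u_i}$ and all other monomials to zero. It is a shifted form of the Cartier operator of Dwork's theory; see, e.g., \cite{BV}. If $\varphi$ denotes the substitution which squares every variable, then \begin{equation} \label{pull} H_\eps(\varphi(U) \cdot V) = U \cdot H_\eps(V). \end{equation} When $U$ has integer coefficients, we also have $U^2 \equiv \varphi(U) \pmod 2$.

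From now on we allow $n = 0$ as well, and we write \[n = \sum_{t \ge 0} \eps_t 2^t, \qquad \sigma_t = \eps_0 + \eps_1 + \cdots + \eps_{t - 1}, \qquad D_t = 2\lfloor n/2^t \rfloor,\] with $\eps_t \in \{0, 1\}$. Since $D_t = 2D_{t + 1} + 2\eps_t$, the operator $H_{\eps_t}$ takes polynomials of degree at most $D_t$ to polynomials of degree at most $D_{t + 1}$.

Our second operation replaces several columns with a single wide one. Let $d \ge 2$ be a power of $2$, and let $P$ be symmetric in $x_1$, $\ldots$, $x_d$. To \emph{merge} these variables into a new variable $y$, express $P$ through their elementary symmetric polynomials and substitute $e_1 = \cdots = e_{d - 1} = 0$ and $e_d = y$. We denote this ring homomorphism by $M$. It turns $\prod_i (1 + x_iz)$ into $1 + yz^d$. It also preserves the property of having degree at most $D$, because a symmetric polynomial with this property has total degree at most $D$ in the $e_i$.

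\begin{lemma} \label{merge} For a symmetric polynomial $P$ in $x_1$, $\ldots$, $x_d$, \[[y^u] \, MP \equiv [x_1^u \cdots x_d^u] \, P \pmod 2.\] Consequently, $MH_\eps \equiv H_\eps M \pmod 2$, and $H_\eps$ preserves the ideal $(2, e_1, \ldots, e_{d - 1})$ of the ring of symmetric polynomials. \end{lemma}

\begin{myproof} Since $(1 + xz)^d \equiv 1 + x^dz^d$, we have $(MP)(x^d) \equiv P(x, \ldots, x) \pmod 2$. Under cyclic shifts of the variables, a monomial has an orbit of even size unless all of its exponents are equal. This proves the first claim. The second one follows by comparing coefficients, and the third one because the ideal in question is the kernel of $M$ modulo $2$. \end{myproof}

A \emph{run} of length $T$ is the following process. We begin with a polynomial of degree at most $D_0$, the \emph{input}. At each time $t = 0$, $1$, $\ldots$, $T$ we perform some prescribed merges, possibly none, and call the result $P_t$. Between the times $t$ and $t + 1$ we apply $H_{\eps_t}$ to all current variables. The \emph{output} is $P_T$. Notice that $P_t$ has degree at most $D_t$, and that the part of a run from time $t$ onwards is a run for the number $\lfloor n/2^t \rfloor$.

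If there are no merges, then the output consists of those coefficients of the input whose exponents are all congruent to $n$ modulo $2^T$.

\section{A Single Block} \label{block}

In this section, $d \ge 2$ is a power of $2$ and $j$ is an integer with $0 \le j \le d/2$. We have some \emph{light} variables $x$, whose number is congruent to $-j$ modulo $d$, and some \emph{heavy} variables $y$. Let $\alpha(z) = \alpha_0 + \alpha_1z + \cdots + \alpha_jz^j$, where the $\alpha_i$ are indeterminates which halving and merging treat as constants. We call the polynomials \begin{equation} \label{carry} [z^{d/2 + \ell d}] \; \alpha(z) \prod_x (1 + xz) \prod_y (1 + yz^d), \qquad \ell = 0, 1, 2, \ldots, \end{equation} the \emph{carries} of the block.

\begin{proposition} \label{one} Consider a run of length $T$ in which every merge turns $d$ light variables into a heavy one, and at least one light variable is never merged. Let $0 \le r \le D_0$. Suppose that the input is the product of $D_0 - r$ carries and an integer polynomial of degree at most $r$ which is symmetric in the light variables. Then \[v(P_T) \ge \sigma_T - \log_2(r + 1).\] \end{proposition}

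The idea is that the input vanishes to a high order, modulo $2$, on a certain locus. A halving divides both the order and the degree by about $2$, but at a digit $1$ of $n$ the degree drops slightly further. Since a nonzero polynomial cannot vanish to an order greater than its degree, factors of $2$ must appear. The usual order of vanishing loses too much to rounding, so we begin by constructing a modified one.

Let $\cO$ be the localisation of $\Z[\alpha_0, \ldots, \alpha_j]$ at the prime ideal $(2)$. This is a discrete valuation ring with an infinite residue field. Fix $a(z) = a_0 + \cdots + a_jz^j \in \cO[z]$ such that $a_0$ is a unit.

Suppose that the number of light variables is $d - j + qd$ with $q \ge 0$. Divide them into a \emph{core} of size $d - j$ and $q$ \emph{clusters} of size $d$. Write the product of $1 + xz$ over the core and over the $i$-th cluster, respectively, as \[p(z) = 1 + p_1z + \cdots + p_{d - j}z^{d - j} \qquad \text{and} \qquad f_i(z) = 1 + c_{i, 1}z + \cdots + c_{i, d - 1}z^{d - 1} + \xi_iz^d.\] Let $R$ be the ring of polynomials over $\cO$ which are symmetric in the core and in each cluster. It is the polynomial ring in the $p_k$, $c_{i, k}$, $\xi_i$, and the heavy variables. Define \[A(Z) = \sum_{\ell \ge 0} Z^\ell \, [z^{d/2 + \ell d}] \, a(z)p(z)f_1(z) \cdots f_q(z).\] This polynomial has degree at most $q$ in $Z$, and so the elements \[\lambda_0 = A(0), \qquad \lambda_i = \xi_i^q A(-1/\xi_i) \quad (1 \le i \le q)\] belong to $R$.

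Since $d/2 \le d - j$, the element $\lambda_0$ is $a_0p_{d/2}$ plus terms which do not involve $p_{d/2}$. It can therefore replace $p_{d/2}$ as a generator of $R$. Hence, $2$, $\lambda_0$, and the $c_{i, k}$ generate a prime ideal $\fp$, and they form a regular system of parameters of the local ring $R_\fp$. The quotient $R/\fp$ is the polynomial ring over $\cO/2$ in the remaining generators.

If $c_{i, 1} = \cdots = c_{i, d - 1} = 0$, then $1 + \xi_iZ$ divides $A(Z)$. So $\lambda_i$ is a linear form in $c_{i, 1}$, $\ldots$, $c_{i, d - 1}$. Modulo $\fp$, the coefficient of $c_{i, d/2}$ in it is \[(a_0\xi_i - a_jp_{d - j}) \prod_{i' \neq i} (\xi_i - \xi_{i'}) \neq 0.\] We may thus exchange $c_{i, d/2}$ for $\lambda_i$, and \begin{equation} \label{params} 2, \qquad \lambda_0, \lambda_1, \ldots, \lambda_q, \qquad c_{i, k} \quad (k \neq d/2) \end{equation} is a regular system of parameters of $R_\fp$, too.

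Define the \emph{score} of a monomial in the parameters (\ref{params}) to be its total degree in $2$, $\lambda_0$, $\ldots$, $\lambda_q$, plus the number of indices $i$ such that some $c_{i, k}$ occurs in it. So all of the $c_{i, k}$ of one cluster together contribute at most $1$. Let $\ff_e$ be the ideal of $R$ generated by the monomials of score at least $e$. For $P \in R$, let $\ord_a(P)$ be the supremum of all $e$ with $P \in \ff_eR_\fp$.

By Lagrange interpolation, the coefficients of $A$ lie in the ideal $(\lambda_0, \ldots, \lambda_q)R_\fp$. When $a = \alpha$, the carries are the coefficients of $A(Z)\prod_y (1 + yZ)$, and so they lie in this ideal as well.

\begin{lemma} \label{order} Let $P \in R$, and let $\tilde a$ be obtained from $a$ by squaring all coefficients.

\textnormal{(i)} $\ord_a(2P) = \ord_a(P) + 1$.

\textnormal{(ii)} If $P$ is symmetric in all light variables, of degree at most $D$, and $v(P) = 0$, then $\ord_a(P) \le D$.

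\textnormal{(iii)} $\ord_{\tilde a}(H_\eps P) \ge \lfloor \ord_a(P)/2 \rfloor$.

\textnormal{(iv)} Merging the last cluster into a heavy variable does not decrease $\ord_a$. \end{lemma}

\begin{myproof} (i) We need that $(\ff_eR_\fp : 2) = \ff_{e - 1}R_\fp$. The same identity is evident in $\Z[X_1, \ldots, X_N]$, where the $X_i$ stand for the parameters other than $2$. The local homomorphism from $\Z[X_1, \ldots, X_N]_{(2, X_1, \ldots, X_N)}$ to $R_\fp$ takes a regular system of parameters to a regular system of parameters. Such a homomorphism is flat, and flat extensions preserve colon ideals \cite[Theorems 23.1 and 7.4]{Ma}.

\smallskip

(ii) Suppose not. The score of a monomial is at most its total degree, and so $\theta P \in \fp^{D + 1}$ for some $\theta \in R \setminus \fp$. Reduce modulo $2$, and choose a point of the affine space defined by $\fp$ such that: $\theta$ does not vanish there; the monic polynomials $\prod (z + x)$ of the core and the clusters are pairwise coprime; and $P$ remains a nonzero polynomial when the heavy variables are given their values at this point. The polynomials of the clusters are $z^d + \xi_i$ on this space, with the $\xi_i$ free. So all three conditions are open and nonempty, and the point exists.

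Keep the heavy variables fixed. Consider the map from the $p_k$, $c_{i, k}$, $\xi_i$ to the elementary symmetric polynomials of all light variables. It is the multiplication map of monic polynomials, whose Jacobian is, up to sign, the product of their pairwise resultants. So it is a formal change of coordinates at our point. In the new coordinates, $P$ is a nonzero polynomial of total degree at most $D$ which vanishes to order at least $D + 1$. This is a contradiction.

\smallskip

(iii) We mark with a tilde the objects built from $\tilde a$. Then $\lambda_i^2 \equiv \varphi(\tilde\lambda_i)$ and $c_{i, k}^2 \equiv \varphi(c_{i, k})$ modulo $2$. In particular, $\varphi(\tilde\fp) \subseteq \fp$.

Let $\theta P \in \ff_e$ with $\theta \in R \setminus \fp$. The product of the images of $\theta$ under all changes of sign of the light and heavy variables is a multiple of $\theta$ in $R$, and it is of the form $\varphi(\theta')$ with $\theta' \in R$. Modulo $2$ it is a power of $\theta$, so $\theta' \notin \tilde\fp$. Now $\varphi(\theta')P \in \ff_e$, and its image under $H_\eps$ is $\theta'H_\eps P$ by (\ref{pull}). It is therefore enough to treat the case when $P$ is a multiple in $R$ of a single monomial of score at least $e$.

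Write that monomial as $2^b\prod_{i = 0}^q \lambda_i^{2b_i + \delta_i}$, with $\delta_i \in \{0, 1\}$, times a monomial in the $c_{i, k}$. Let $S$ be the set of all $i \ge 1$ such that $\delta_i = 1$ or some $c_{i, k}$ occurs, and put $b' = b + \sum_i b_i$. The score is at most $2b' + 2|S| + 1$, whence $b' + |S| \ge \lfloor e/2 \rfloor$. With $\fc_i = (2, c_{i, 1}, \ldots, c_{i, d - 1})$, we have \[P \in (2, \varphi(\tilde\lambda_0), \ldots, \varphi(\tilde\lambda_q))^{b'} \prod_{i \in S} \fc_i.\] The ring $R$ is a tensor product with one factor for each cluster and one for the remaining variables, and $H_\eps$ acts on the factors separately. So it preserves $\prod_{i \in S} \fc_i$ by Lemma \ref{merge}. Using (\ref{pull}), we obtain \[H_\eps P \in (2, \tilde\lambda_0, \ldots, \tilde\lambda_q)^{b'} \prod_{i \in S} \fc_i.\] In $R_{\tilde\fp}$, the ideal $\fc_i$ is generated by $2$, $\tilde\lambda_i$, and the $c_{i, k}$ with $k \neq d/2$. Thus $\ord_{\tilde a}(H_\eps P) \ge b' + |S|$.

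\smallskip

(iv) The merge sets all $c_{q, k}$ to zero and renames $\xi_q$ to $y$. Mark with a prime the objects built from the remaining clusters. Then $A(Z)$ is mapped to $(1 + yZ)A'(Z)$. So $\lambda_0 \mapsto \lambda'_0$, $\lambda_q \mapsto 0$, and $\lambda_i \mapsto (\xi_i - y)\lambda'_i$ for $0 < i < q$. The preimage of $\fp'$ is $\fp$, so the map extends to the local rings. It sends each monomial either to zero or to a multiple of a monomial with the same score. \end{myproof}

The extraction of squares in (iii) is the standard argument behind Skoda's theorem for test ideals; see \cite{HT}. On its own, it would lose half a unit for each one of the $q + 1$ generators $\lambda_i$. Lemma \ref{merge} and our choice of score remove this loss for all of them except $\lambda_0$.

\begin{myproof}[Proof of Proposition \ref{one}] We may assume that the output is nonzero. At all times, the number of light variables is positive and congruent to $-j$ modulo $d$, so the construction above applies. At time $t$, we use it with $a_i = \alpha_i^{2^t}$. The current polynomial $P$ is symmetric in the light variables, so it does not matter how we divide them into clusters. Let \[\delta = D_t - \ord_a(P) + v(P) \qquad \text{and} \qquad \pi = v(P) - \log_2(\delta + 1).\] Parts (i) and (ii) of Lemma \ref{order} show that $\delta \ge 0$.

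We use repeatedly that $\delta + 1 + b \le 2^b(\delta + 1)$ for nonnegative integers $b$ and $\delta$. The input has order at least $D_0 - r$, so initially $\delta \le r + v(P)$ and $\pi \ge -\log_2(r + 1)$. If a merge raises $v$ by $b$, then it raises $\delta$ by at most $b$, by (iv). So it does not decrease $\pi$.

Suppose that the halving after time $t$ raises $v$ by $b$. By (i) and (iii), applied to $P/2^{v(P)}$, the new value of $\delta$ satisfies \[\delta' \le \lceil \delta/2 \rceil + b - \eps_t.\] If $b \ge \eps_t$, this gives $\delta' + 1 \le 2^{b - \eps_t}(\delta + 1)$. Otherwise $b = 0$ and $\eps_t = 1$, and the same inequality holds because $\delta' + 1 \le \lceil \delta/2 \rceil \le (\delta + 1)/2$. In both cases, $\pi$ increases by at least $\eps_t$. At the end of the run, $v(P_T) \ge \pi \ge \sigma_T - \log_2(r + 1)$. \end{myproof}

\section{Schedules} \label{sched}

Fix an $m$ as in Theorem \ref{main}, and let $h = s_2(m)$. Write $2m = w_1 + w_2 + \cdots + w_h$, where $w_1 < w_2 < \cdots < w_h$ are powers of $2$. Put $w_0 = 1$ and $d_i = w_i/w_{i - 1}$. Then $d_1 \ge 2$, and sparseness says that \begin{equation} \label{gap} d_i \ge 2048h^5 \quad \text{for $2 \le i \le h$}. \end{equation}

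Each variable $x$ will now have a \emph{weight} $w(x)$, the number of columns it stands for. Merging adds up the weights. Let \[F = [z^m] \prod_x (1 + xz^{w(x)}).\] When all weights are $1$, this is $e_m$. A merge of variables of equal weight takes the polynomial $F$ of the old variables to that of the new ones, and so we use the same letter for both.

For $1 \le k \le h$, a \emph{schedule of depth $k$} consists of a set of variables divided into $k$ blocks, together with a list of merges to be performed during a run. Block $i$ is made up of light variables of weight $w_{i - 1}$ and heavy variables of weight $w_i$. We impose three conditions.

\smallskip

(S1) The total weight is $2m$. For $i < k$, the total weight of the first $i$ blocks is $w_1 + \cdots + w_i + j_iw_i$, where $j_i$ is an integer with $0 \le j_i \le d_{i + 1}/2$. We set $j_0 = 0$.

(S2) Each merge turns $d_i$ light variables of some block $i$ into a heavy variable of that block. In every block, some light variable is never merged.

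(S3) The last block, called the \emph{pool}, has no heavy variables and no merges.

\smallskip

By (S1), the number of light variables in block $i$ is always congruent to $-j_{i - 1}$ modulo $d_i$. By (S2), it is then at least $d_i/2$. So we can select variables of total weight $w_i/2$ from each block $i < k$, and of total weight $(w_k + \cdots + w_h)/2$ from the pool. Both this selection and its complement yield monomials of $F$ with coefficient $1$. Hence, $F$ modulo $2$ has degree exactly $1$ in every variable.

Call a polynomial \emph{admissible} at time $t$ if it has integer coefficients, has degree at most $D_t$, and is symmetric in the light variables of each block. We define its \emph{excess} by \[\exc(P) = \sup\{e : P \in (2, F)^e\} - D_t,\] where the ideal is taken in the ring of all integer polynomials in the current variables. Expansions in powers of $2$ and $F$, as in the next lemma, are a familiar tool in Dwork's theory \cite{BV}.

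\begin{lemma} \label{excess} Let $P \neq 0$ be admissible at time $t$, and let $D = D_t$.

\textnormal{(i)} $\exc(2P) = \exc(P) + 1$, and merging does not decrease the excess.

\textnormal{(ii)} $P = \sum_{r = 0}^D G_rF^{D - r}$ with $G_r$ admissible, of degree at most $r$, and $v(G_r) \ge \exc(P) + r$. In particular, $v(P) \ge \exc(P)$.

\textnormal{(iii)} At time $t + 1$, we have $\exc(H_{\eps_t}P) \ge \lfloor (v(P) + \exc(P))/2 \rfloor$.

\textnormal{(iv)} Some monomial with at most $2(v(P) - \exc(P) + 1)$ distinct exponents has an odd coefficient in $P/2^{v(P)}$. \end{lemma}

\begin{myproof} (i) If $2P = F^eU + 2V$ with $V \in (2, F)^{e - 1}$, then $U$ is divisible by $2$, and so $P \in (2, F)^{e - 1}$. The reverse inequality and the claim about merging are clear.

(ii) Suppose that $P \in (2, F)^e$. We find an expansion with $v(G_r) \ge e - D + r$ by induction on $e$. If $e = 0$, take $G_D = P$. Otherwise, $P \equiv F^eG \pmod 2$ for a unique $G$ with coefficients in $\{0, 1\}$. This $G$ has the symmetries of $P$ and degree at most $D - e$; it is zero if $e > D$. By (i), the induction hypothesis applies to $(P - F^eG)/2$ with $e - 1$ in place of $e$.

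For the last two parts, put $r = v(P) - \exc(P)$ and $P' = P/2^{v(P)}$. Then $0 \le r \le D$ and $P' \in (2, F)^{D - r}$.

(iii) Since $(2, F)^2 \subseteq (2, \varphi(F))$, identity (\ref{pull}) gives $H_{\eps_t}P' \in (2, F)^{\lfloor (D - r)/2 \rfloor}$. So the excess of $H_{\eps_t}P$ is at least $v(P) - \lceil r/2 \rceil$, as needed.

(iv) We have $P' \equiv F^{D - r}G \pmod 2$ with $G$ of degree at most $r$. All exponents in the lexicographically leading monomial of this product modulo $2$ belong to $\{0, \ldots, r\} \cup \{D - r, \ldots, D\}$. \end{myproof}

Our goal in this section and the next one is the following estimate.

\begin{proposition} \label{all} For any $n$, consider a run of length $T$ which follows a schedule and has an admissible input of nonnegative excess. Then $v(P_T) \ge h\sigma_T - h^2$. If the input is $F^{2n}$, then $v(P_T) \ge h\sigma_T$. \end{proposition}

We are ultimately interested in depth $1$, and we reach it by downward induction on the depth.

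\begin{myproof}[Proof of Proposition \ref{all} at depth $h$] Let $\alpha^{(i)}_\ell$ be the coefficient of $z^{(w_1 + \cdots + w_i)/2 + \ell w_i}$ in the product of $1 + xz^{w(x)}$ over the first $i$ blocks. Since $(w_1 + \cdots + w_i)/2 < w_i$, condition (S1) shows that for $i < h$ it vanishes unless $0 \le \ell \le j_i$. Furthermore, $\alpha^{(0)}_0 = 1$ and $\alpha^{(h)}_0 = F$. Multiplying in the factors of block $i$, we see that the $\alpha^{(i)}_\ell$ are the carries (\ref{carry}) of this block, with $d = d_i$ and $j = j_{i - 1}$, after the substitution $\alpha_\ell = \alpha^{(i - 1)}_\ell$.

Let $G$ be admissible of degree at most $r \le D_0$. A product of $D_0 - r$ carries is homogeneous of total degree $D_0 - r$ in the $\alpha_\ell$. So, expanding from block $h$ down to block $1$, we can write $F^{D_0 - r}$ as a sum of products $C_1C_2 \cdots C_h$, where $C_i$ is the coefficient of some monomial in the $\alpha_\ell$ within a product of $D_0 - r$ carries of block $i$. Similarly, $G$ is a sum of products $G^{(1)}G^{(2)} \cdots G^{(h)}$, where $G^{(i)}$ is an integer polynomial of degree at most $r$ in the variables of block $i$, symmetric in the light ones.

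The run acts on the blocks separately. By Proposition \ref{one}, it turns each $G^{(i)}C_i$ into a polynomial with $v \ge \sigma_T - \log_2(r + 1)$. Thus it turns $GF^{D_0 - r}$ into one with \[v \ge h\sigma_T - h\log_2(r + 1).\] The case $r = 0$ is the second claim of the proposition. For $r \ge 1$, \[h\log_2(r + 1) = h\log_2(2h) + h\log_2\frac{r + 1}{2h} \le h^2 + \frac{r + 1}{2} \le h^2 + r,\] and so the first claim follows from Lemma \ref{excess}(ii). \end{myproof}

\section{Splitting the Pool} \label{split}

Let $1 \le k < h$, so that $h \ge 2$, and assume Proposition \ref{all} at depth $k + 1$. We wish to turn a run of depth $k$ into one of depth $k + 1$ by merging most of the pool at time $0$. To this end, we introduce the new merges at the very end of the run and then move them back one step at a time. Each step produces correction terms with even coefficients, in which a few variables are left behind. If too many variables were left behind, (S1) would fail. Before that happens, however, the term will have collected enough factors of $2$ to be discarded.

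We first record two consequences of our assumption. Suppose that a schedule of depth $k + 1$ is followed from time $t$ to time $T$, starting with an admissible polynomial $W$. Then the output satisfies both of \begin{align} v &\ge \exc(W) + h(\sigma_T - \sigma_t) - h^2, \label{tailA}\\ v &\ge \lfloor (v(W) + \exc(W))/2 \rfloor + h(\sigma_T - \sigma_t) - h^2 - h. \label{tailB} \end{align} For (\ref{tailA}), apply the assumption to $2^{-\exc(W)}W$ and the number $\lfloor n/2^t \rfloor$. For (\ref{tailB}), which is immediate when $t = T$, perform one halving and then use Lemma \ref{excess}(iii) and (\ref{tailA}).

Now take a run of depth $k$ and length $T$ as in Proposition \ref{all}. Let $E = 0$ if its input is $F^{2n}$, and $E = h^2$ otherwise. By induction on the length, we may assume that \begin{equation} \label{past} v(P_t) \ge h\sigma_t - E \quad \text{for all $t < T$}. \end{equation} It follows that \begin{equation} \label{pastexc} \exc(P_t) \ge h\sigma_t - E - 2h \quad \text{for all $t \le T$}. \end{equation} Indeed, this is true when $t = 0$. If it is true for some $t < T$, then (\ref{past}) and Lemma \ref{excess} give $\exc(P_{t + 1}) \ge h\sigma_t - E - h \ge h\sigma_{t + 1} - E - 2h$. This step remains valid if additional merges are inserted before or after the halving.

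Call an integer \emph{negligible} if it is divisible by $2^{h\sigma_T + 1}$. Let $Q$ be the power of $2$ with \[8h^2 \le Q < 16h^2.\]

Fix a monomial $\mu$ in the variables of $P_T$ with at most $4h$ distinct exponents. These exponents sort the variables of the pool into at most $4h$ \emph{kinds}. A \emph{bundle} consists of $d_k$ variables of one kind, and a \emph{batch} consists of $Q$ bundles of one kind. Form as many disjoint batches as possible, and call the other variables of the pool \emph{leftovers}. There are fewer than $d_kQ$ leftovers of each kind. There is also at least one leftover, because the weight of a batch is divisible by $2w_k$, while that of the pool is congruent to $w_k - j_{k - 1}w_{k - 1} \not\equiv 0$ modulo $2w_k$.

A \emph{timing} $\tau$ assigns to each bundle a number in $\{0, 1, \ldots, T + 1\}$. We modify the run by merging each bundle at the time assigned to it, where $T + 1$ means never. We also modify $\mu$ by replacing the factor $x_1^u \cdots x_{d_k}^u$ of each merged bundle with $y^u$. Let $Z(\tau)$ be the coefficient of the modified monomial in the modified output. Thus the constant timing $T + 1$ gives the coefficient of $\mu$ in $P_T$. We denote the constant timing $0$ by $\mathbf{0}$.

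Say that $\tau$ is of \emph{type} $(t, c)$ if we can declare at most $4hc$ batches \emph{retired}, and the other ones \emph{active}, so that $\tau \ge t$ on all retired bundles and $\tau = t$ on all active bundles.

\begin{lemma} \label{deeper} Let $\tau$ be of type $(t, c)$ with $t \le T$ and $c \le Q/2$. Once the active bundles have been merged, the rest of the modified run follows a schedule of depth $k + 1$. \end{lemma}

\begin{myproof} The new block $k$ consists of the leftovers and the retired batches, and the new pool consists of the merged active bundles. The weight of the new pool is a multiple of $w_k$. So the number $j_k$ in (S1) is an integer, and it is determined by \[(j_k + 1)w_k = j_{k - 1}w_{k - 1} + (\text{weight of the new block $k$}).\] The right-hand side is positive and less than $(1 + 4hQ + 2hQ^2)w_k$. By (\ref{gap}), \[0 \le j_k < 4hQ^2 < 1024h^5 \le d_{k + 1}/2.\] This proves (S1), and it also shows that the new pool is nonempty. Since the leftovers are never merged, (S2) and (S3) hold as well. \end{myproof}

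\begin{lemma} \label{step} Let $\tau$ be of type $(t + 1, c)$ with $0 \le t \le T$ and $c < Q/2$. Let $\tau'$ be the timing of type $(t, c)$ obtained by moving all active bundles to time $t$. Then, up to a negligible integer, $Z(\tau) - Z(\tau')$ is a linear combination with even coefficients of values of $Z$ at timings of type $(t, c + 1)$. \end{lemma}

\begin{myproof} For a set $S$ of active bundles, let $\tau_S$ agree with $\tau$ on $S$ and with $\tau'$ elsewhere. By inclusion--exclusion, \[Z(\tau) = \sum_S \Delta_S, \qquad \text{where} \quad \Delta_S = \sum_{S' \subseteq S} (-1)^{|S \setminus S'|} Z(\tau_{S'}).\] Here $\Delta_\varnothing = Z(\tau')$. We split the other terms into cases.

\smallskip

\emph{Case 1}. $0 < |S| < Q$. The input is symmetric in the pool, so $\Delta_S$ depends only on the number $b_u$ of bundles of each kind $u$ in $S$. The number of sets with given $b_u$ is $\prod_u \binom{N_u}{b_u}$, where $N_u$ counts the active bundles of kind $u$. Every $N_u$ is a multiple of $Q$, and $0 < b_u < Q$ for some $u$. So this product is even, by Lucas's theorem. Among these sets, choose one which meets at most one batch of each kind, and retire the batches it meets. For this $S$, all timings $\tau_{S'}$ with $S' \subseteq S$ are of type $(t, c + 1)$. Hence, the terms of this case add up to a combination of the required form.

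\smallskip

\emph{Case 2}. $|S| \ge Q$ and $t = T$. Then $\Delta_S$ is the value on $P_T$ of a tensor product of integer-valued linear functionals, one for each bundle and one for the remaining variables. For a bundle in $S$, the functional is $P \mapsto [x_1^u \cdots x_{d_k}^u] \, P - [y^u] \, MP$, which takes even values by Lemma \ref{merge}. By (\ref{pastexc}), \[v(\Delta_S) \ge v(P_T) + Q \ge h\sigma_T - h^2 - 2h + Q,\] and so $\Delta_S$ is negligible.

\smallskip

\emph{Case 3}. $|S| \ge Q$ and $t < T$. We estimate these terms together, in order to keep their symmetry. Let $W_{S'}$ be the polynomial at time $t + 1$ in the run with timing $\tau_{S'}$, and let \[W = \sum_{|S| \ge Q} \sum_{S' \subseteq S} (-1)^{|S \setminus S'|} W_{S'}.\] From time $t + 1$ onwards, all of these runs follow the same schedule, which is of depth $k + 1$ by Lemma \ref{deeper} applied to $\tau$. The sum of our $\Delta_S$ is a coefficient of the output obtained from $W$.

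The polynomial $P_t$ is symmetric in the old pool, and the condition $|S| \ge Q$ is invariant under all permutations of the active bundles, regardless of their kinds. So $W$ is symmetric in the new pool. It is also symmetric in the light variables of every other block, because each $W_{S'}$ is. Thus $W$ is admissible.

Put $V = h\sigma_{t + 1} - h^2 - 2h$. The argument for (\ref{pastexc}) shows that each $W_{S'}$ lies in $(2, F)^e$ for all $0 \le e \le D_{t + 1} + V$, and so $\exc(W) \ge V$. On the other hand, the inner sum for a given $S$ is obtained from $P_t$ by a tensor product of integral operators which acts as $MH_{\eps_t} - H_{\eps_t}M$ on every bundle in $S$. By Lemma \ref{merge} and (\ref{past}), we get $v(W) \ge v(P_t) + Q \ge V + Q$. Now (\ref{tailB}) shows that the output has \[v \ge h\sigma_T + Q/2 - 2h^2 - 3h > h\sigma_T,\] because $Q/2 \ge 4h^2$ and $h \ge 2$. So the total of these terms is negligible. \end{myproof}

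\begin{lemma} \label{reduce} Up to a negligible integer, the coefficient of $\mu$ in $P_T$ equals $Z(\mathbf{0})$ plus a linear combination with even coefficients of values of $Z$ at timings of types $(0, c)$ with $c < Q/2$. \end{lemma}

\begin{myproof} Start from the constant timing $T + 1$, which is of type $(T + 1, 0)$. Apply Lemma \ref{step} repeatedly to every term until it reaches $t = 0$ or $c = Q/2$. A term of type $(t, c)$ always carries a coefficient divisible by $2^c$. The only final term with $c = 0$ is $Z(\mathbf{0})$, with coefficient $1$.

Consider a term $Z(\tau)$ of type $(t, Q/2)$. Here $t \le T$, and no bundle is merged before time $t$. By Lemma \ref{deeper}, we may apply (\ref{tailA}) to $P_t$ with its active bundles merged. Together with (\ref{pastexc}), this gives $v(Z(\tau)) \ge h\sigma_T - 2h^2 - 2h$. Since $Q/2 > 2h^2 + 2h$, the integer $2^{Q/2}Z(\tau)$ is negligible. \end{myproof}

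\begin{myproof}[Proof of Proposition \ref{all} at depth $k$] Suppose, for the sake of contradiction, that $v(P_T) < h\sigma_T - E$. Then $v(P_T) - \exc(P_T) < 2h$ by (\ref{pastexc}). By Lemma \ref{excess}(iv), some monomial $\mu$ with at most $4h$ distinct exponents has a coefficient in $P_T$ whose exponent of $2$ is less than $h\sigma_T - E$.

Apply Lemma \ref{reduce} to $\mu$. By Lemma \ref{deeper}, each value of $Z$ which occurs is a coefficient of the output of a run of depth $k + 1$. The input of that run is our own input with some bundles merged. So it has nonnegative excess, and it equals $F^{2n}$ if ours does. Hence, all of these values have $v \ge h\sigma_T - E$, a contradiction. \end{myproof}

This completes both inductions, and so Proposition \ref{all} holds at every depth. In particular, the assumptions made at the beginning of this section are always satisfied, and Lemma \ref{reduce} holds unconditionally.

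\section{Proof of the Theorems} \label{proof}

Theorem \ref{margins} is the second claim of Proposition \ref{all} at depth $1$. In that case, there are $2m$ variables of weight $1$, there are no merges, and the input is $e_m^{2n}$. The exact exponent requires one more use of Lemma \ref{reduce}.

\begin{myproof}[Proof of Theorem \ref{main}] Choose $T$ with $2^T > n$. Then $\sigma_T = s_2(n)$ and $D_T = 0$, so that all outputs are constants. For $1 \le k \le h$, consider the schedule of depth $k$ with no heavy variables, no merges, and exactly $d_i$ light variables in each block $i < k$. Let $B_k$ be its output on the input $F^{2n}$; i.e., the coefficient of $\prod_x x^n$ in $F^{2n}$. Thus $B_1 = B(m, n)$.

Let $k < h$, and apply Lemma \ref{reduce} with $\mu = 1$. All variables of the pool are of one kind, and their number is congruent to $d_k$ modulo $d_kd_{k + 1}$. Since $Q$ divides $d_{k + 1}$, there are exactly $d_k$ leftovers, and so $Z(\mathbf{0}) = B_{k + 1}$. The other values of $Z$ are divisible by $2^{hs_2(n)}$ by Proposition \ref{all}, and they occur with even coefficients. Therefore, \[B_k \equiv B_{k + 1} \pmod{2^{hs_2(n) + 1}}.\]

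At depth $h$, every block $i$ consists of $d_i$ variables of weight $w_{i - 1}$. A set of variables of total weight $m$ must contain exactly half of each block, as we see by reducing modulo $w_1$, $w_2$, $\ldots$, $w_h$ in turn. So $F$ is the product of the polynomials $e_{d_i/2}$ of the blocks. We conclude that \[B(m, n) \equiv B_h = \prod_{i = 1}^h B(d_i/2, n) \pmod{2^{hs_2(n) + 1}}.\] Each $d_i/2$ is a power of $2$. By the theorem of Beluhov quoted in Section \ref{intro}, the exponent of $2$ in the product is exactly $hs_2(n)$, and so the same is true of $B(m, n)$. \end{myproof}

\section{Further Work} \label{further}

Theorem \ref{main} does not apply when the $1$s are crowded together in both $m$ and $n$, as they are for $m = n = 2^h - 1$. Nor does it replace Beluhov's theorem on $\mathcal{B}(2^k + 1)$, which it recovers only for $k \ge 16$.

Sparseness is needed because of the condition $j \le d/2$ in Proposition \ref{one}, which limits the carries that a block can receive. The carries in Section \ref{split} are of size polynomial in $h$, since we wait for about $h^2$ factors of $2$ before discarding a term. These factors pay for the loss in Proposition \ref{all}, which is incurred in all $h$ blocks at once. We have not tried to optimise the resulting constants. If the loss could be confined to the blocks next to the split, then gaps of a fixed size might suffice. Adjacent $1$s would seem to require a version of Lemma \ref{order} which treats several digits together.

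Finally, it is natural to ask whether Theorem \ref{margins} holds for every $m$. That statement contains the divisibility half of the conjecture, and it may be better suited to induction than the conjecture itself.

\end{document}
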